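# Transition paths on the time scale 1/ε: the Γ-limit for arbitrary drifts, and the large deviation principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinski, Stuart and Theil computed the Γ-limit of the Onsager–Machlup functional at temperature ε and transition time 1/ε, when the drift is the gradient of a Morse function. We compute it for every locally Lipschitz drift, with hypotheses only at infinity. For gradients of $C^2$ potentials, with no nondegeneracy assumption, we also prove a full large deviation principle for the conditioned diffusion. Its rate function is the Γ-limit plus the time integral of $\operatorname{tr}|D^2V|$.

## 1. Known results and what is new

Consider $dX=b(X)\,dt+\sqrt{2\varepsilon}\,dW$ in $\mathbb R^N$, conditioned to go from $x^-$ to $x^+$ in time $1/\varepsilon$. Rescale time to $[0,1]$, and let $H^1_\pm$ be the set of $H^1$ paths from $x^-$ to $x^+$. For $b=-\nabla V$ the Onsager–Machlup functional is, up to a constant,
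$$I_\varepsilon(x)=\int_0^1\Big(\frac\varepsilon2|\dot x|^2+\frac1{2\varepsilon}|\nabla V(x)|^2+f(x)\Big)ds \tag{1}$$
with $f=-\Delta V$. Write $Z=\{\nabla V=0\}$.

Pinski, Stuart and Theil [1] assume that $V\in C^3$, that $Z$ is finite and nondegenerate, that $x^\pm\in Z$, and that
$$\liminf_{|p|\to\infty}|\nabla V(p)|>0.\tag{W}$$
They prove that $I_\varepsilon$ Γ-converges for weak-∗ convergence in $BV$. The limit is finite only on $Z$-valued step functions. There it is the sum of the minimal actions of the jumps, minus $\int_0^1\Delta V(x)\,ds$.

The closest other results known to me are these.

- Lu, Stuart and Weber [2] treat the same scaling for $C^5$ Morse potentials. They find the Γ-limit of the relative entropy with respect to the conditioned law, within a class of Gaussian measures. Their limit penalises time spent at saddles.
- Li and Li [3] obtain the geometric Freidlin–Wentzell action as a Γ-limit on unparametrised curves, where waiting times are not recorded. Du, Li, Li and Ren [4] let the transition time tend to infinity at fixed ε.
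- Voss [5] proves a large deviation principle in this scaling for the endpoint of a one-dimensional diffusion.
- Di Gesù and Mariani [6] and Landim, Lee and Mariani [7] expand the Donsker–Varadhan functional for Morse potentials; see [8] for nonreversible diffusions. There the time tends to infinity before ε tends to zero. The waiting cost $\zeta$ of Corollary 5 appears in [6, 7].

This paper makes two improvements.

1. **Theorem 1** removes all the structural hypotheses of [1]. The drift need not be a gradient. It may have degenerate or non-isolated equilibria, limit cycles or chaotic sets. The endpoints are arbitrary. We also prove equicoercivity, so almost minimisers have limits.
2. **Theorem 4** passes from the functional to the conditioned law itself. It is a path-level large deviation principle in every dimension, for $C^2$ potentials with an arbitrary compact critical set. To my knowledge it is new even for Morse potentials. It is proved for gradient drifts only.

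## 2. Results

### 2.1 The Γ-limit

Fix $x^\pm\in\mathbb R^N$, a locally Lipschitz vector field $b$ with flow $\varphi_t$, and a continuous function $f$. On $H^1_\pm$ put
$$A_\varepsilon(x)=\frac1{2\varepsilon}\int_0^1|\varepsilon\dot x-b(x)|^2ds,\qquad F_\varepsilon(x)=A_\varepsilon(x)+\int_0^1f(x)\,ds .$$
The Onsager–Machlup functional is the case $b\in C^1$, $f=\operatorname{div}b$.

For $y:[0,T]\to\mathbb R^N$ let $S(y)=\frac12\int_0^T|\dot y-b(y)|^2dt$. Thus $A_\varepsilon(x)=S(y)$ for $y(t)=x(\varepsilon t)$. The quasipotential $Q(p,q)$ of [9] is the infimum of $S$ over all paths from $p$ to $q$, of any duration.

The function $Q$ is nonnegative and satisfies the triangle inequality. Unit-speed segments give $Q(p,q)\le C|p-q|$ on bounded sets, so $Q$ is continuous. We use two conditions at infinity.

**(C)** $Q(x^-,p)+Q(p,x^+)\to\infty$ as $|p|\to\infty$.

**(G)** For some $U\in C^1$ and $c>0$, the function $f-b\cdot\nabla U-c|\nabla U|^2$ is bounded below.

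Condition (G) holds if $f$ is bounded below. Condition (C) holds if $b(p)\cdot p\le-a|p|$ for some $a>0$ and all large $|p|$, since in that region $\frac12|\dot y-b|^2\ge a\frac d{dt}|y|$.

Let $\mathcal Y$ be the space of Young measures: probability measures $\mu=ds\,\mu_s(dp)$ on $[0,1]\times\mathbb R^N$ with first marginal Lebesgue measure. Give it the topology of weak convergence, which is metrisable. A path $x$ is identified with $ds\,\delta_{x(s)}$. On paths, the topology is that of convergence in measure. Set $F_\varepsilon=+\infty$ off $H^1_\pm$.

Call $\mu$ *invariant* if it has compact support and, for a.e. $s$, the flow is defined for all time on $\operatorname{supp}\mu_s$ and preserves $\mu_s$.

A *chain* of $\mu$ is a list of points $(s_i,p_i)\in\operatorname{supp}\mu$, $1\le i\le n$, with $n\ge1$ and $0<s_1<\dots<s_n<1$. We always put $p_0=x^-$ and $p_{n+1}=x^+$. Define
$$\ell_Q(\mu)=\sup_{\text{chains}}\sum_{i=0}^nQ(p_i,p_{i+1}),\qquad
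F_0(\mu)=\begin{cases}\ell_Q(\mu)+\int f\,d\mu&\text{if $\mu$ is invariant},\\+\infty&\text{otherwise.}\end{cases}$$

**Theorem 1.** *Assume (C), and let $\varepsilon\to0$.*

1. *If $x_\varepsilon\to\mu$, and either (G) holds or the $x_\varepsilon$ are uniformly bounded, then $\liminf F_\varepsilon(x_\varepsilon)\ge F_0(\mu)$.*
2. *If $F_0(\mu)<\infty$, there are uniformly bounded paths $x_\varepsilon\to\mu$ with $F_\varepsilon(x_\varepsilon)\to F_0(\mu)$.*
3. *Under (G), every sequence with $\sup F_\varepsilon(x_\varepsilon)<\infty$ is relatively compact in $\mathcal Y$.*

*Thus, under (C) and (G), $F_\varepsilon$ is equicoercive and Γ-converges to $F_0$.*

**Corollary 2.** *Under (C) and (G),*
$$\lim_{\varepsilon\to0}\ \inf F_\varepsilon=\inf_\nu\int\big(Q(x^-,p)+Q(p,x^+)+f(p)\big)\,\nu(dp),$$
*where $\nu$ ranges over the compactly supported invariant probability measures of the flow.*

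For $f=\operatorname{div}b$ and ergodic $\nu$, the term $\int f\,d\nu$ is the sum of the Lyapunov exponents of $\nu$.

### 2.2 Gradient drifts

Let $V\in C^2$ satisfy (W), so that $Z$ is compact. Allow any continuous $f$ in (1). The Agmon pseudodistance is
$$d(p,q)=\inf_\gamma\int|\nabla V(\gamma)|\,|\dot\gamma|\,dt=\inf_{\tau,\gamma}\frac12\int_0^\tau\big(|\dot\gamma|^2+|\nabla V(\gamma)|^2\big)dt, \tag{2}$$
where $\gamma$ joins $p$ to $q$. To see that the infima agree, use $2ab\le a^2+b^2$ in one direction. In the other, traverse a curve at speed $|\nabla V|+\eta$ and let $\eta\to0$.

Let $\mathcal Y_Z$ be the compact set of Young measures supported in $[0,1]\times Z$. Define $\ell_d$ as $\ell_Q$, with $d$ in place of $Q$. Put
$$I_0(\mu)=\ell_d(\mu)+\int f\,d\mu\quad\text{on }\mathcal Y_Z,\qquad I_0=+\infty\quad\text{elsewhere}.$$

**Corollary 3.** *Theorem 1 holds for $I_\varepsilon$ and $I_0$, with (W) in place of (C) and with (G) replaced by*
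$$f\ge-C(1+|\nabla V|^2).\tag{G$'$}$$
*If $Z$ is finite, $I_0$ is finite exactly on $Z$-valued step functions. On these, $\ell_d$ is the sum of $d$ over the jumps, including those at $s=0$ and $s=1$.*

The last statement recovers the formula of [1]. Part 1 contains the lower bound of [1], because weak-∗ convergent sequences in $BV$ are bounded and converge in measure. The $BV$ topology cannot be kept in general: if $Z$ contains a circle, every measurable path in that circle has finite $I_0$. For non-gradient drifts even convergence in measure is too strong (Example A).

### 2.3 The large deviation principle

Let $h=h_\varepsilon>0$. Let $\mathbb W^t_{p,q}$ be the Brownian bridge measure from $p$ to $q$ in time $t$, for the generator $h\Delta$. We give it total mass $(4\pi ht)^{-N/2}e^{-|p-q|^2/4ht}$. Define
$$\mathbb M_\varepsilon(dy)=\exp\Big(-\frac1{2h}\int_0^{1/\varepsilon}\big(\tfrac12|\nabla V|^2+\varepsilon f\big)(y)\,dt\Big)\,\mathbb W^{1/\varepsilon}_{x^-,x^+}(dy), \tag{3}$$
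and regard it as a measure on $\mathcal Y$ through $x(s)=y(s/\varepsilon)$.

This is the Gibbs measure with formal density $e^{-I_\varepsilon/2h}$. For $h=\varepsilon$ and $f=-\Delta V$, its normalisation is the law of the conditioned diffusion [1, §2].

Let $E(p)=\operatorname{tr}|D^2V(p)|$ be the sum of the absolute values of the Hessian eigenvalues.

**Theorem 4.** *Let $V\in C^2$ satisfy (W), with $Z\neq\emptyset$. Let $f$ be continuous and satisfy (G′). Suppose $h/\varepsilon\to\kappa\in[0,\infty)$, and put*
$$R_\kappa(\mu)=I_0(\mu)+\kappa\int E\,d\mu\quad\text{on }\mathcal Y_Z,\qquad R_\kappa=+\infty\quad\text{elsewhere}.$$
*Then $R_\kappa$ has compact sublevel sets. For every open $\mathcal O$ and closed $\mathcal C$ in $\mathcal Y$,*
$$\liminf_{\varepsilon\to0}2h\log\mathbb M_\varepsilon(\mathcal O)\ge-\inf_{\mathcal O}R_\kappa,\qquad
\limsup_{\varepsilon\to0}2h\log\mathbb M_\varepsilon(\mathcal C)\le-\inf_{\mathcal C}R_\kappa .$$
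*Hence the normalised measures satisfy the large deviation principle with speed $1/2h$ and good rate function $R_\kappa-\min R_\kappa$.*

The functional of [1] is therefore the rate function in the boundary case $\kappa=0$, whereas the conditioned diffusion has $\kappa=1$. When $Z$ is finite, $R_\kappa$ is finite only on paths, so the principle also holds on path space with convergence in measure.

Let $\zeta(p)$ be the sum of the absolute values of the negative eigenvalues of $D^2V(p)$.

**Corollary 5.** *Let $V\in C^2$ satisfy (W), $Z\ne\emptyset$ and $\Delta V\le C(1+|\nabla V|^2)$. Let $\rho^h_t$ be the transition density of the minimal diffusion $dX=-\nabla V\,dt+\sqrt{2h}\,dW$. Fix $\kappa>0$ and put*
$$m=\min_{z\in Z}\big\{d(x^-,z)+d(z,x^+)+2\kappa\,\zeta(z)\big\}.$$
*As $h\to0$, the bridges of duration $\kappa/h$ satisfy the large deviation principle with speed $1/2h$. The rate is $\ell_d(\mu)+2\kappa\int\zeta\,d\mu-m$ on $\mathcal Y_Z$ and $+\infty$ elsewhere. Moreover,*
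$$-2h\log\rho^h_{\kappa/h}(x^-,x^+)\longrightarrow V(x^+)-V(x^-)+m .$$

## 3. Proof of the Γ-limit

By (C), the sets $K_L=\{p:Q(x^-,p)+Q(p,x^+)\le L\}$ are compact. A path from $x^-$ to $x^+$ with action at most $L$ stays in $K_L$.

### Compactness

Put $w=\varepsilon\dot x-b(x)$. Since $|w|^2/4\varepsilon\ge w\cdot\nabla U-\varepsilon|\nabla U|^2$,
$$F_\varepsilon(x)\ge\tfrac12A_\varepsilon(x)+\varepsilon\big(U(x^+)-U(x^-)\big)+\int_0^1\big(f-b\cdot\nabla U-\varepsilon|\nabla U|^2\big)(x)\,ds .$$
Under (G) this gives $F_\varepsilon\ge\frac12A_\varepsilon-C$ for $\varepsilon\le c$. Paths with $F_\varepsilon$ bounded above therefore stay in one set $K_L$. This proves part 3.

### Lower bound

We may pass to a subsequence that realises the lower limit, and assume that $F_\varepsilon(x_\varepsilon)$ is bounded above. Under either hypothesis of part 1, $A_\varepsilon(x_\varepsilon)\le L$ for some $L$. The paths lie in $K_L$, so $\int f(x_\varepsilon)\,ds\to\int f\,d\mu$.

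Take a chain of $\mu$. Every neighbourhood of a point of $\operatorname{supp}\mu$ meets the graph of $x_\varepsilon$ for small ε. So there are times $s_i^\varepsilon\to s_i$ with $x_\varepsilon(s_i^\varepsilon)\to p_i$. Cutting the path at these times and using the continuity of $Q$ gives $\liminf A_\varepsilon(x_\varepsilon)\ge\sum Q(p_i,p_{i+1})$. Hence
$$\liminf A_\varepsilon(x_\varepsilon)\ge\ell_Q(\mu).$$

It remains to show that $\mu$ is invariant. Modify $b$ outside a neighbourhood of $K_L$ so that it is globally Lipschitz, with constant $\Lambda$. Put $w_\varepsilon=\varepsilon\dot x_\varepsilon-b(x_\varepsilon)$. For fixed $t>0$, Gronwall's inequality gives
$$|x_\varepsilon(s+\varepsilon t)-\varphi_t(x_\varepsilon(s))|\le e^{\Lambda t}\int_0^t|w_\varepsilon(s+\varepsilon r)|\,dr .$$
The integral of the right side over $s\in[0,1-\varepsilon t]$ is at most $te^{\Lambda t}\sqrt{2\varepsilon L}$, which tends to zero. Therefore
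$$\int g(s,\varphi_t(p))\,d\mu=\int g(s,p)\,d\mu$$
for every bounded Lipschitz $g$.

So, for a.e. $s$, the measure $\mu_s$ is preserved by $\varphi_t$ for all rational $t>0$, and hence for all $t$. Its support is an invariant subset of $K_L$, where $b$ was not modified. This proves part 1.

### Upper bound

**Lemma 6.** *Let $\mu$ be invariant, with $\ell=\ell_Q(\mu)<\infty$, and let $\mathcal O$ be a neighbourhood of $\mu$. There is an $n$ with the following property. For every $\varepsilon>0$ there are points $p_1,\dots,p_n$ in the spatial projection of $\operatorname{supp}\mu$, with orbits in $K_\ell$, such that:*

- *the broken orbit defined by $\bar x(s)=\varphi_{(s-(i-1)/n)/\varepsilon}(p_i)$ on $J_i=(\frac{i-1}n,\frac in)$ belongs to $\mathcal O$;*
- *$\sum_{i=0}^nQ(q_i,p_{i+1})\le\ell$, where $q_0=x^-$ and $q_i=\varphi_{1/(n\varepsilon)}(p_i)$ for $i\geq1$.*

*Proof.* Chains with one point show that $\mu$ is supported in $[0,1]\times K_\ell$.

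Choose $(s_i,p_i)$ independently, with law $n\,\mu|_{J_i\times\mathbb R^N}$. Almost surely these points form a chain, and their orbits stay in $K_\ell$. The law $\nu_i=n\int_{J_i}\mu_s\,ds$ of $p_i$ is invariant.

By Poincaré's recurrence theorem, almost surely $\varphi_{t_k}(p_i)\to p_i$ for some $t_k\to\infty$. Orbits have zero action and $Q$ is continuous, so $Q(q_i,p_i)=0$. Thus, almost surely,
$$\sum Q(q_i,p_{i+1})\le\sum Q(p_i,p_{i+1})\le\ell .$$

Let $g$ be bounded and Lipschitz. For $s\in J_i$ the point $\bar x(s)$ has law $\nu_i$. Hence $\int_0^1g(s,\bar x(s))\,ds$ has mean $\int g\,d\mu+O(1/n)$. It is a sum of $n$ independent terms bounded by $\|g\|_\infty/n$, so its variance is $O(1/n)$. Both estimates are uniform in ε.

The set $\mathcal O$ contains a neighbourhood of $\mu$ defined by finitely many such $g$. By Chebyshev's inequality, $\bar x\in\mathcal O$ with positive probability once $n$ is large. ∎

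To prove part 2, fix $\delta\in(0,1)$ and a neighbourhood $\mathcal O$, and apply the lemma.

There is a $\tau$, independent of ε, such that any $p,q\in K_\ell$ can be joined in time at most $\tau$ with action at most $Q(p,q)+\delta/(n+1)$. Indeed, choose almost optimal paths between the points of a fine finite net, and add short unit-speed segments at both ends.

Insert such connections from $q_i$ to $p_{i+1}$, $0\le i\le n$, around the $n$ pieces of orbit. This gives a path $y$ from $x^-$ to $x^+$ of duration $1/\varepsilon+r$, where $r\le(n+1)\tau$. Its action is at most $\ell+\delta$, so it stays in $K_{\ell+1}$.

Put $\lambda=1+\varepsilon r$ and $x_\varepsilon(s)=y(\lambda s/\varepsilon)$. Then $\varepsilon\dot x_\varepsilon-b=\lambda(\dot y-b)+\varepsilon rb$. Minkowski's inequality gives
$$A_\varepsilon(x_\varepsilon)^{1/2}\le(\lambda S(y))^{1/2}+r\sqrt{\varepsilon/2}\,\max_{K_{\ell+1}}|b| .$$
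Hence $\limsup A_\varepsilon(x_\varepsilon)\le\ell+\delta$.

The connections occupy a part of $[0,1]$ of length $O(\varepsilon)$. On the rest, $x_\varepsilon$ is obtained from $\bar x$ by a change of time with displacement $O(\varepsilon)$ and Jacobian $1+O(\varepsilon)$. So, for bounded Lipschitz $g$,
$$\int_0^1 g(s,x_\varepsilon)\,ds-\int_0^1 g(s,\bar x)\,ds=O(\varepsilon).$$
A diagonal argument now gives paths $x_\varepsilon\to\mu$ in $K_{\ell+1}$ with $\limsup A_\varepsilon(x_\varepsilon)\le\ell$. The integrals of $f$ converge, and part 1 gives the matching lower bound. Theorem 1 is proved. ∎

### Proof of Corollary 2

By Theorem 1, $\inf F_\varepsilon\to\inf F_0$. Let $\Psi=Q(x^-,\cdot)+Q(\cdot,x^+)+f$. For invariant $\mu$, chains with one point give $F_0(\mu)\ge\int\Psi\,d\mu$, and the spatial marginal of $\mu$ is invariant. This proves one inequality.

For the other, ergodic decomposition lets us take $\nu$ ergodic. Then some orbit has all of $\operatorname{supp}\nu$ as its ω-limit set, so $Q$ vanishes on $\operatorname{supp}\nu\times\operatorname{supp}\nu$. It follows that $Q(x^-,\cdot)$ and $Q(\cdot,x^+)$ are constant on $\operatorname{supp}\nu$, and $F_0(ds\otimes\nu)=\int\Psi\,d\nu$. ∎

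### Proof of Corollary 3

For $b=-\nabla V$, expanding the square gives
$$F_\varepsilon=I_\varepsilon+V(x^+)-V(x^-),\qquad Q(p,q)=d(p,q)+V(q)-V(p).$$
Thus $\ell_Q=\ell_d+V(x^+)-V(x^-)$, and (W) implies (C). Condition (G′) implies (G), with $U=(C+1)V$ and $c=(C+1)^{-2}$. Since $V$ decreases strictly along nonconstant orbits, $\mu$ is invariant exactly when $\mu\in\mathcal Y_Z$.

Now let $Z$ be finite, so that $d$ is bounded away from zero on pairs of distinct points of $Z$. Let $\mu\in\mathcal Y_Z$ have $\ell_d(\mu)<\infty$. The closed sets $\{s:(s,z)\in\operatorname{supp}\mu\}$, $z\in Z$, cover $[0,1]$. Only finitely many times lie in two of them, since otherwise there would be chains with arbitrarily many changes of value.

By connectedness, each complementary interval lies in exactly one of these sets. So $\mu$ is a step function. The triangle inequality identifies $\ell_d$ of a step function with the sum over its jumps. ∎

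## 4. A calibration lemma

From now on the hypotheses of Theorem 4 are in force. Write $v=\nabla V$ and $H=D^2V$.

The upper bound must capture two costs at once. The distance $d$ comes from an exponential weight $\psi$ with $|\nabla\psi|\le|v|$, as in Agmon [10] and Davies [11]. The term $E$ comes from completing a square with a vector field $X$ satisfying $|X|\le|v|$; this is an elementary case of Melin's inequality [12]. Each argument alone uses up the whole potential $|v|^2$.

For isolated critical points one can avoid the conflict by making $\psi$ locally constant near $Z$. That fails in general, since $V$ can be nonconstant on a connected set of critical points (Whitney [13]). We instead compose the weight with a flow that contracts the directions in which $H$ is nondegenerate.

**Lemma 7.** *Let $p,q\in\mathbb R^N$ and $\delta>0$. There are a constant $c>0$, a bounded Lipschitz function $\psi$, and a field $X\in C^1_c(\mathbb R^N;\mathbb R^N)$ such that*

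- (a) $\psi(q)-\psi(p)\ge d(p,q)-\delta$;
- (b) $\operatorname{div}X\ge E-\delta$ *on* $Z$;
- (c) $|\nabla\psi|^2+|X|^2\le(1-c)|v|^2$ *almost everywhere.*

*Proof.* **Step 1: parameters.** For $\theta\in(0,1)$ and $\tau>0$, put
$$\omega(\lambda)=\operatorname{sgn}(\lambda)\big(1-e^{-2\tau\lambda^2}\big)^{1/2},\qquad\Omega_0=\theta\,\omega(H).$$
The symmetric matrix field $\Omega_0$ is continuous, and
$$\Omega_0^2+\theta^2e^{-2\tau H^2}=\theta^2\,\mathrm{Id}.\tag{4}$$
We have $0\le|\lambda|-\lambda\omega(\lambda)\le|\lambda|e^{-2\tau\lambda^2}\le\tau^{-1/2}$. So we can fix $\theta$ close to 1 and $\tau$ large such that
$$\theta\,d(p,q)\ge d(p,q)-\delta,\qquad\operatorname{tr}(\Omega_0H)\ge E-\delta/2\ \text{ on }Z.\tag{5}$$

Put $c=(1-\theta^2)/2$, so that $\theta^2<1-c$. By (W), fix $r_0>0$ such that $K=\{|v|\le r_0\}$ is compact. Let $\eta\in(0,1)$, to be chosen in Step 4. Constants below may depend on $V$, $K$ and $\tau$, but not on $\eta$.

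**Step 2: the flow.** Choose a smooth matrix field $\widetilde H$ with $\|\widetilde H-H\|\le\eta$ on $K$. Choose $r_1\in(0,r_0)$ with $r_1\sup_K\|D\widetilde H\|\le\eta$, and smaller than each of $|v(p)|$, $|v(q)|$ that is nonzero.

Choose a smooth $\chi:[0,\infty)\to[0,1]$ that equals 1 near 0, vanishes on $[r_1,\infty)$, and satisfies $|r\chi'(r)|\le\eta$. A function of $\log r$ with small slope does this. Set
$$\xi=-\chi(|v|)\,\widetilde Hv\ \in C^1_c .$$
Let $\Pi_t$ be the flow of $\xi$, and put $\Pi=\Pi_\tau$. This $C^1$ diffeomorphism fixes $p$, $q$, every point of $Z$, and every point outside $K$.

The choices of $\widetilde H$, $r_1$ and $\chi$ give $D\xi=-\chi(|v|)H^2+O(\eta)$ everywhere. Since $H^2\ge0$, Gronwall's inequality yields
$$\|D\Pi\|\le e^{C_1\eta}.$$

Along the flow, $\frac d{dt}v=-\chi(|v|)H\widetilde Hv$. Hence
$$v(\Pi(x))=M(x)\,v(x),$$
where $M(x)$ is the value at time $\tau$ of the solution of
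$$\dot M_t=-\big(\chi(|v|)H\widetilde H\big)(\Pi_t(x))\,M_t,\qquad M_0=\mathrm{Id}.$$
The field $M$ is continuous. The coefficient in this equation is again $-\chi(|v|)H^2+O(\eta)$. After enlarging $C_1$, we obtain
$$\|M\|\le e^{C_1\eta}\ \text{ everywhere},\qquad M=e^{-\tau H\widetilde H}=e^{-\tau H^2}+O(\eta)\ \text{ on }Z.\tag{6}$$

**Step 3: the weight.** The function $\phi=\min\{d(p,\cdot),d(p,q)\}$ is locally Lipschitz, and constant outside a compact set by (W). By (2), $|\nabla\phi|\le|v|$ almost everywhere. Put $\psi=\theta\,\phi\circ\Pi$. Then (a) follows from (5). The chain rule gives
$$|\nabla\psi|\le\theta e^{C_1\eta}|Mv|\quad\text{a.e.}\tag{7}$$

**Step 4: the vector field.** Choose a smooth matrix field $\Omega$ with $\|\Omega-\Omega_0\|\le\eta$ on $K$. By (4) and (6), on $Z$,
$$\Omega^{T}\Omega+\theta^2e^{2C_1\eta}M^{T}M\le(\theta^2+C_2\eta)\,\mathrm{Id}.\tag{8}$$
Now fix $\eta$ so small that
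$$\theta^2+C_2\eta<1-c,\qquad\theta^2e^{4C_1\eta}\le1-c,\qquad\operatorname{tr}(\Omega H)\ge E-\delta\ \text{ on }Z .$$
By continuity, the left side of (8) is at most $(1-c)\,\mathrm{Id}$ on an open set $\mathcal N\supset Z$.

Take $\beta\in C_c^\infty(\mathcal N;[0,1])$ equal to 1 on $Z$, and put $X=\beta\,\Omega v$. On $Z$ we have $v=0$, so $\operatorname{div}X=\operatorname{tr}(\Omega H)$. This proves (b).

On $\mathcal N$, (c) follows from (7) and the matrix inequality. Outside $\mathcal N$ we have $X=0$, and $|\nabla\psi|^2\le\theta^2e^{4C_1\eta}|v|^2$ by (6) and (7). ∎

## 5. Proof of the large deviation principle

Fix a bounded continuous function $g$ equal to $f+\kappa E$ on $Z$. On $\mathcal Y_Z$ we then have $R_\kappa(\mu)=\ell_d(\mu)+\int g\,d\mu$. The Γ-limit $I_0$ is lower semicontinuous and $\mathcal Y_Z$ is compact, so $R_\kappa$ has compact sublevel sets.

By (G′), for small ε,
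$$\tfrac12|v|^2+\varepsilon f\ge\tfrac14|v|^2-C\varepsilon.\tag{9}$$
In particular $\mathbb M_\varepsilon$ is finite. Note also that $h\to0$.

### 5.1 A semigroup estimate

Put $W_\varepsilon=\frac12|v|^2+\varepsilon(f-g)$. For small ε it is bounded below by $-C\varepsilon$. Define
$$P_t(p,q)=\int\exp\Big(-\frac1{2h}\int_0^tW_\varepsilon(y)\Big)\,\mathbb W^t_{p,q}(dy).$$
This kernel is symmetric and satisfies the Chapman–Kolmogorov equation. By the Feynman–Kac formula [14], it is the kernel of the self-adjoint semigroup $P_t$ on $L^2(\mathbb R^N)$ associated with the form
$$\int h|\nabla u|^2+\frac{W_\varepsilon}{2h}\,u^2 .$$
The form domain is $\{u\in H^1:\int|W_\varepsilon|u^2<\infty\}$. It is preserved by multiplication by bounded Lipschitz functions.

**Proposition 8.** *Let $p,q\in\mathbb R^N$ and $\delta>0$. There is $r>0$ such that, for all small ε and all $t\in[h,1/\varepsilon]$, both*
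$$\|1_{B(q,r)}P_t1_{B(p,r)}\|_{L^2\to L^2}\qquad\text{and}\qquad\|1_{B(q,r)}P_t(\cdot,p)\|_{L^2}$$
*are at most $\exp\big(-(d(p,q)-\delta)/2h\big)$.*

*Proof.* Take $c,\psi,X$ from Lemma 7, with $\delta'=\delta/(\kappa+4)$ in place of $\delta$. For real $w\in L^2$ put $u=e^{\psi/2h}P_tw$. Testing the evolution equation with $e^{\psi/h}P_tw$ gives, for $t>0$,
$$-h\frac d{dt}\|u\|_2^2=\int2h^2|\nabla u|^2+\big(W_\varepsilon-\tfrac12|\nabla\psi|^2\big)u^2 .$$
Expanding $\frac12\int|2h\nabla u+uX|^2\ge0$ and integrating by parts gives
$$\int2h^2|\nabla u|^2\ge\int\big(h\operatorname{div}X-\tfrac12|X|^2\big)u^2 .$$
Together with (c), this yields
$$-h\frac d{dt}\|u\|_2^2\ge\int\Big[\frac c2|v|^2+\varepsilon\Big(f-g+\frac h\varepsilon\operatorname{div}X\Big)\Big]u^2 .$$

By (b), $f-g+\kappa\operatorname{div}X\ge-\kappa\delta'$ on $Z$. So on a fixed neighbourhood of $Z$ the square bracket is at least $-(\kappa+1)\delta'\varepsilon$ for small ε. Outside that neighbourhood $|v|$ is bounded away from zero by (W), and (G′) makes the bracket nonnegative for small ε. Therefore
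$$\|e^{\psi/2h}P_tw\|_2\le e^{(\kappa+1)\delta'/2h}\,\|e^{\psi/2h}w\|_2\qquad(0\le t\le1/\varepsilon).\tag{10}$$

Choose $r$ with $2r\operatorname{Lip}\psi\le\delta'$. By (10) and (a), the first norm is at most $\exp\big(-(d(p,q)-(\kappa+3)\delta')/2h\big)$.

For the second norm, write $P_t(\cdot,p)=P_{t-h}w$ with $w=P_h(\cdot,p)$. We have $w(x)\le Ch^{-N}e^{-|x-p|^2/4h^2}$. Since $\psi$ is Lipschitz, the substitution $x=p+hz$ gives
$$\|e^{\psi/2h}w\|_2\le C'h^{-N/2}e^{\psi(p)/2h}.$$
Apply (10) and (a) again, and use $C'h^{-N/2}\le e^{\delta'/2h}$ for small $h$. ∎

### 5.2 The upper bound

**Local bound.** Let $\mu\in\mathcal Y_Z$ and let $L<R_\kappa(\mu)$ be real. We find an open set $\mathcal O\ni\mu$ with $\limsup2h\log\mathbb M_\varepsilon(\mathcal O)\le-L$.

Choose a chain of $\mu$ and a $\delta>0$ such that
$$\sum_{i=0}^nd(p_i,p_{i+1})+\int g\,d\mu-(n+2)\delta\ge L .\tag{11}$$
Choose $r$ for which Proposition 8 applies to all the pairs $(p_i,p_{i+1})$, in both orders. Put $B_i=B(p_i,r)$. Choose open intervals $J_i\ni s_i$ whose closures are disjoint and lie in $(0,1)$.

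Since $(s_i,p_i)\in\operatorname{supp}\mu$, there is $a>0$ such that
$$\mathcal O=\Big\{\nu:\ \nu(J_i\times B_i)>a\ \text{ for }1\le i\le n,\quad\int g\,d\nu>\int g\,d\mu-\delta\Big\}$$
is an open neighbourhood of $\mu$. For every path $x$,
$$1_{\mathcal O}(x)\le a^{-n}\exp\Big(\frac{\int_0^1g(x)\,ds-\int g\,d\mu+\delta}{2h}\Big)\int_{J_1\times\dots\times J_n}\prod_i1_{B_i}(x(\sigma_i))\,d\sigma .$$

Integrate against $\mathbb M_\varepsilon$ and use the Markov property. With $\sigma_0=0$, $\sigma_{n+1}=1$ and $t_i=(\sigma_{i+1}-\sigma_i)/\varepsilon$, we get
$$\mathbb M_\varepsilon(\mathcal O)\le a^{-n}e^{-(\int g\,d\mu-\delta)/2h}\,\sup_\sigma\int_{B_1\times\dots\times B_n}P_{t_0}(x^-,z_1)P_{t_1}(z_1,z_2)\cdots P_{t_n}(z_n,x^+)\,dz .$$
The last integral is at most
$$\|1_{B_1}P_{t_0}(\cdot,x^-)\|_2\ \prod_{i=1}^{n-1}\|1_{B_{i+1}}P_{t_i}1_{B_i}\|\ \ \|1_{B_n}P_{t_n}(\cdot,x^+)\|_2 .$$
For small ε all the $t_i$ lie in $[h,1/\varepsilon]$, uniformly in $\sigma$. Proposition 8 and (11) give $\mathbb M_\varepsilon(\mathcal O)\le a^{-n}e^{-L/2h}$.

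**Closed sets.** Let $\mathcal C$ be closed and let $L<\inf_{\mathcal C}R_\kappa$ be real. Cover the compact set $\mathcal C\cap\mathcal Y_Z$ by finitely many of these neighbourhoods. The uncovered part $\mathcal C'$ of $\mathcal C$ is closed and disjoint from $\mathcal Y_Z$.

There is $a'>0$ such that $\int\min(1,|v|^2)\,d\nu\ge a'$ for all $\nu\in\mathcal C'$. Otherwise, take a sequence in $\mathcal C'$ along which this integral tends to zero. It is tight by (W), and any limit point lies in $\mathcal C'\cap\mathcal Y_Z$, which is empty.

By (9),
$$\mathbb M_\varepsilon(\mathcal C')\le(4\pi h/\varepsilon)^{-N/2}\exp\Big(-\frac1{2h}\Big(\frac{a'}{4\varepsilon}-C\Big)\Big),$$
so $2h\log\mathbb M_\varepsilon(\mathcal C')\to-\infty$. Hence $\limsup2h\log\mathbb M_\varepsilon(\mathcal C)\le-L$.

### 5.3 The lower bound

Let $\mathcal O$ be open, let $\mu\in\mathcal O$ have $R_\kappa(\mu)<\infty$, and let $\delta>0$. The gradient flow fixes every point of $Z$. Apply Lemma 6 to $\mathcal O\cap\{\nu:\int g\,d\nu<\int g\,d\mu+\delta\}$. It gives a step function $\bar x\in\mathcal O$, with values $p_1,\dots,p_n\in Z$ on intervals of length $1/n$, such that
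$$\sum_{i=0}^nd(p_i,p_{i+1})+\frac1n\sum_{i=1}^ng(p_i)\le R_\kappa(\mu)+\delta .\tag{12}$$

By (2), choose $H^1$ paths $\gamma_i:[0,\tau_i]\to\mathbb R^N$ from $p_i$ to $p_{i+1}$ with
$$a_i:=\frac12\int_0^{\tau_i}\big(|\dot\gamma_i|^2+|v(\gamma_i)|^2\big)dt\le d(p_i,p_{i+1})+\frac\delta{n+1}.$$

The oscillator $-\Delta+\frac14|H(p_i)z|^2$ has the bottom of its spectrum at $E(p_i)/2$. This follows by separation of variables, and holds also when $H(p_i)$ is singular. So there are $\rho>0$ and real functions $w_i\in C_c^\infty(B(0,\rho))$ with $\|w_i\|_2=1$ and
$$2\kappa\int\Big(|\nabla w_i|^2+\tfrac14|H(p_i)z|^2w_i^2\Big)dz\le\kappa E(p_i)+\delta .\tag{13}$$

Divide $[0,1/\varepsilon]$ alternately into transit intervals, of lengths $\tau_0,\dots,\tau_n$, and $n$ waiting intervals, each of length $t_\varepsilon=(1/\varepsilon-\sum\tau_i)/n$. Consider the paths that remain in $B_i=B(p_i,\rho\sqrt h)$ during the $i$-th waiting interval, for every $i$. After rescaling time, these paths converge to $\bar x$ in measure, uniformly. For small ε they therefore all lie in $\mathcal O$.

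By the Markov property, their $\mathbb M_\varepsilon$-measure is at least the product of the following transit and waiting factors.

**Transit factors.** The $i$-th factor is the infimum of the weighted bridge mass, as in (3), for time $\tau_i$ and endpoints $p',q'$ within $\rho\sqrt h$ of $p_i,p_{i+1}$.

Add an affine function of size $O(\sqrt h)$ to $\gamma_i$ to obtain a path $\gamma'$ from $p'$ to $q'$. The Cameron–Martin formula and the symmetry $y\mapsto-y$ give
$$\mathbb W^{\tau_i}_{p',q'}\big(\|y-\gamma'\|_\infty\le\sqrt h\big)\ge e^{-\frac1{4h}\int|\dot\gamma'|^2}\ \mathbb W^{\tau_i}_{0,0}\big(\|y\|_\infty\le\sqrt h\big).$$
By scaling, the last factor is a positive constant times $h^{-N/2}$. On this tube, $\int(\frac12|v|^2+\varepsilon f)(y)$ converges uniformly to $\frac12\int|v(\gamma_i)|^2$. So the transit factor is at least $e^{-(a_i+o(1))/2h}$.

**Waiting factors.** Let $\mathcal H_i$ be the operator $-h\Delta+\frac1{4h}|v|^2+\frac\varepsilon{2h}f$ on $B_i$, with Dirichlet boundary conditions. Integrating over both endpoints of the waiting interval gives the factor $\langle1,e^{-t_\varepsilon\mathcal H_i}1\rangle$.

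Put $u(x)=h^{-N/4}w_i((x-p_i)/\sqrt h)$, so that $\|u\|_2=1$. Positivity of the kernel, and Jensen's inequality for the spectral measure of $u$, give
$$\langle1,e^{-t_\varepsilon\mathcal H_i}1\rangle\ge\|u\|_\infty^{-2}\langle u,e^{-t_\varepsilon\mathcal H_i}u\rangle\ge\|w_i\|_\infty^{-2}\,h^{N/2}\,e^{-t_\varepsilon\langle u,\mathcal H_iu\rangle}.$$
We have $\varepsilon t_\varepsilon\to1/n$, and $h^{-1/2}v(p_i+\sqrt h\,z)\to H(p_i)z$ uniformly for $|z|\le\rho$. Hence, by (13),
$$2h\,t_\varepsilon\langle u,\mathcal H_iu\rangle\longrightarrow\frac1n\Big[2\kappa\int\Big(|\nabla w_i|^2+\tfrac14|H(p_i)z|^2w_i^2\Big)dz+f(p_i)\Big]\le\frac{g(p_i)+\delta}n .$$

Multiplying all the factors and using (12), we obtain
$$\liminf2h\log\mathbb M_\varepsilon(\mathcal O)\ge-R_\kappa(\mu)-3\delta .$$
This proves the lower bound.

Finally, take $\mathcal O=\mathcal C=\mathcal Y$. Then $2h\log\mathbb M_\varepsilon(\mathcal Y)\to-\min R_\kappa$, which is finite because $Z\ne\emptyset$. The statement for the normalised measures follows. Theorem 4 is proved. ∎

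### Proof of Corollary 5

Take $\varepsilon=h/\kappa$ and $f=-\kappa\Delta V$. Then $f+\kappa E=2\kappa\zeta$.

By the formulas of Girsanov and Itô, applied in large balls and followed by monotone convergence, the law of the bridge is the normalisation of $\mathbb M_\varepsilon$, and
$$\rho^h_{\kappa/h}(x^-,x^+)=e^{-(V(x^+)-V(x^-))/2h}\,\mathbb M_\varepsilon(\mathcal Y).$$
Chains with one point give $R_\kappa\ge m$, and the constant path at a minimising $z$ gives equality. Now apply Theorem 4. ∎

## 6. Two examples

**A. Young measures are necessary.** In the plane, let $b(x)=(1-|x|^2)x+x^\perp$, so that $f=\operatorname{div}b=2-4|x|^2$. Let $x^\pm$ lie on the unit circle. Condition (C) holds, and (G) holds with $U=|x|^2/2$.

The invariant measures are the convex combinations of $\delta_0$ and the uniform measure $\sigma$ on the circle. Hence $F_0\ge-2$, with equality only at $ds\otimes\sigma$. By Theorem 1, every sequence of almost minimisers converges to $ds\otimes\sigma$. No subsequence converges in measure.

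**B. The path of maximal probability can be exponentially atypical.** Let
$$V(x)=\tfrac14(x_1^2-1)^2+\tfrac12a(x_1)x_2^2,\qquad x^\pm=(\pm1,0),$$
where $a\ge1$ is smooth, $a(0)=10$, and $a=1$ for $|x_1|\ge\frac12$. Then $Z=\{x^-,0,x^+\}$, and
$$d(x^\pm,0)=\tfrac14,\qquad d(x^-,x^+)=\tfrac12,\qquad\Delta V(x^\pm)=3,\qquad\Delta V(0)=9 .$$
The unique minimiser of $I_0$ is the constant path $0$. So the Onsager–Machlup minimisers spend asymptotically all their time at the saddle, an artefact of the kind discussed in [1, 2].

On the other hand, $\zeta(x^\pm)=0$ and $\zeta(0)=1$. Apply Corollary 5 with $\kappa=1$ and $h=\varepsilon$. For $\alpha\in(0,1)$, the probability that the conditioned diffusion spends at least a fraction $\alpha$ of its time within distance $\frac12$ of the saddle is $e^{-(\alpha+o(1))/\varepsilon}$.
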